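\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Sch}{\mathcal S}
\newcommand{\e}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Non-ergodicity of Bohmian dynamics]
{Non-ergodicity of Bohmian dynamics for generic states of the
harmonic oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Bohmian mechanics, Born rule, quantum relaxation, averaging,
invariant tori}
\subjclass[2020]{81Q65, 37J40, 37A25, 34C29}

\begin{abstract}
Bohmian mechanics is a deterministic theory in which particles are
carried by the probability current of the wave function. It reproduces
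quantum statistics when the positions obey the Born rule, and it has
long been proposed that other distributions relax to this one.
Simulations of the harmonic oscillator show rapid relaxation when many
modes are present, but they leave open whether it is ever completed. We
prove that generically it is not. For an oscillator with commensurate
frequencies, in any dimension $d\ge2$, an open and dense set of Schwartz
wave functions gives a non-ergodic dynamics. For a residual set, no
compactly supported ensemble relaxes. We show that the averaged drift of
states near the ground state approximates arbitrary measure-preserving
flows in a ball, and we then obtain invariant tori of codimension one
from KAM theory.

We also study superpositions of any finite number of modes of the
isotropic oscillator in the plane. All trajectories are bounded, and
relaxation fails, for every state of extremal vorticity. For a
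spin-polarized particle guided by the Pauli current, the same is true for
almost every state.
\end{abstract}

\maketitle

\section{Introduction}

In the de Broglie--Bohm formulation of quantum mechanics \cite{Bohm52},
a system with wave function $\psi(t,x)$ has an actual configuration
$x(t)\in\R^d$, which solves the guidance equation
\begin{equation}\label{guide}
\dot x=v(t,x)=\Im\frac{\nabla\psi(t,x)}{\psi(t,x)}.
\end{equation}
Here $\hbar=1$, and the masses have been absorbed into the coordinates.
The theory makes the usual quantum predictions if the configuration is
distributed according to the Born measure
\[
d\nu_t=\frac{|\psi(t,x)|^2\,dx}{\int|\psi(t,x)|^2\,dx}.
\]

The flow of \eqref{guide} carries $\nu_0$ to $\nu_t$. It also carries any
other ensemble $\mu_0$, by which we mean a probability measure absolutely
continuous with respect to $\nu_0$, to a measure $\mu_t$. Bohm
\cite{Bohm53} and Valentini \cite{Val} proposed that the Born rule
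describes an equilibrium which is reached dynamically. (The justification
by typicality \cite{DGZ} does not rely on this and is not affected by our
results.) To measure the distance from equilibrium, one divides $\R^d$
into a grid of cubical cells $C$ and forms the coarse-grained
$H$-function
\[
\bar H(t)=\sum_C\mu_t(C)\log\frac{\mu_t(C)}{\nu_t(C)}.
\]
We say that the ensemble \emph{relaxes} if, for every grid,
\begin{equation}\label{relax}
\lim_{t\to+\infty}\bar H(t)=0.
\end{equation}
Valentini's $H$-theorem gives $\bar H(t)\le\bar H(0)$ for initial data
without fine structure. It does not give \eqref{relax}.

The evidence for \eqref{relax} is numerical. For time-periodic
superpositions of many modes, $\bar H$ decays roughly exponentially for
as long as it can be computed \cite{VW,TRV,ACV}. A standard test case is
the harmonic oscillator, which also describes the modes of a free field.
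With only three or four modes, simulations find confined trajectories and
a residue in $\bar H$ \cite{CDE,ACV}. For the three lowest modes in the
plane, Borondo, Luque, Villanueva and Wisniacki \cite{BLVW} obtained
invariant tori from KAM theory. Abraham, Colin and Valentini \cite{ACV}
gave evidence that confinement becomes less likely as modes are added.
They asked how common it is, and whether $\bar H$ tends to zero for a
state with many modes. Goldstein and Struyve \cite{GS} considered it
likely that Bohmian dynamics is often ergodic. Underwood \cite{Und} found
numerically that, for certain planar states, distant particles circulate
without drifting inwards. He conjectured that the total vorticity can be
used to identify such states, and he left open whether their relaxation
is only delayed or does not occur. We know of no earlier theorem that
decides these questions for an open set of states with arbitrarily many
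modes.

In Section~\ref{sec:setting}, we describe the oscillator with
commensurate frequencies and show that a compact invariant region keeps
$\bar H$ away from zero. In Section~\ref{sec:generic}, we prove that in
every dimension $d\ge2$ such regions exist for an open and dense set of
wave functions (Theorem~\ref{thm:generic}). Thus ergodicity and
relaxation both fail generically. This is an analogue of the theorem of
Markus and Meyer \cite{MM} on Hamiltonian systems, although here the
Hamiltonian is fixed and only the initial state may be perturbed. In
Section~\ref{sec:plane}, we turn to finite superpositions in the plane.
We prove that relaxation does not occur if the leading angular drift at
infinity has no zero, that this holds for all states of extremal
vorticity, and that for a spin-polarized particle relaxation fails for
almost every state (Theorem~\ref{thm:plane}).

The invariant regions in both theorems lie where $|\psi|^2$ is small, so
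they are compatible with the approximate relaxation seen in simulations.
We do not treat incommensurate frequencies, and we do not decide whether
almost every finite superposition is non-ergodic in the absence of spin.

\section{The Bohmian Harmonic Oscillator}\label{sec:setting}

The wave function solves
\begin{equation}\label{schr}
i\partial_t\psi=\frac12\sum_{j=1}^d
\left(-\partial_j^2+\omega_j^2x_j^2-\omega_j\right)\psi .
\end{equation}
We assume that $d\ge2$ and that the frequencies are commensurate. After a
change of units, the $\omega_j$ are positive integers with greatest
common divisor $1$. This includes any number of particles in an isotropic
trap. With $\Omega=\diag(\omega_j)$, the ground state is
\[
g(x)=e^{-x\cdot\Omega x/2}.
\]
The energy levels are integers $N\ge0$. The corresponding eigenspaces are
$g\mathcal H_N$, where $\mathcal H_N$ is a finite-dimensional space of
polynomials that is invariant under complex conjugation. We put
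$\mathcal H_N=0$ if $N$ is not an eigenvalue.

We take initial data in the Schwartz space $\Sch=\Sch(\R^d)$, with its
usual topology, and identify them with the solutions they generate. The
Hermite expansion shows that $t\mapsto\psi(t,\cdot)$ is a smooth
$2\pi$-periodic curve in $\Sch$ which depends continuously on the data.
There is no need to normalize $\psi$, since a constant factor changes
neither $v$ nor $\nu_t$.

The velocity is singular at the zeros of $\psi$, which are called nodes.
However, the current $|\psi|^2v$ is smooth everywhere, and
\begin{equation}\label{cont}
\partial_t|\psi|^2+\dv(|\psi|^2v)=0 .
\end{equation}
For $\nu_0$-almost every $x$, the trajectory $\Phi_t(x)$ starting from
$x$ at time $0$ exists for all time, and $\Phi_t$ carries $\nu_0$ to
$\nu_t$ \cite{BDGPZ,TT}. Hence the period map $P=\Phi_{2\pi}$ preserves
$\nu_0$. We call the dynamics \emph{ergodic} if every $P$-invariant set
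has $\nu_0$-measure $0$ or $1$.

Let us call a compact set $A\subset\R^d$ with non-empty interior a
\emph{trap} if all trajectories starting in $A$ exist, without meeting a
node, for $0\le t\le2\pi$, and if $P(A)=A$. The sets $A_t=\Phi_t(A)$ are
then defined for all $t$ and are $2\pi$-periodic. Since $\psi(0,\cdot)$
has no zero in a neighborhood of $A$, we have $0<\nu_0(A)<1$. A wave
function with a trap is therefore not ergodic.

A trap also prevents relaxation. Suppose that
$\Delta=|\mu_0(A)-\nu_0(A)|>0$. We claim that, for all sufficiently fine
grids,
\begin{equation}\label{residue}
\bar H(t)\ge\Delta^2\qquad\text{for all }t .
\end{equation}
By absolute continuity, there is $\eta\in(0,\Delta/4]$ such that
$\nu_0(E)\le\eta$ implies $\mu_0(E)\le\Delta/4$. The same implication
holds for $\nu_t$ and $\mu_t$, because both are transported by $\Phi_t$.
Choose an open set $U\supset A$, on which the flow is defined for
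$0\le t\le2\pi$, with $\nu_0(U\setminus A)\le\eta$. Let $C_t$ be the
union of the cells that meet $A_t$. If the grid is fine enough, then
$C_t\subset\Phi_t(U)$ for $0\le t\le2\pi$, by compactness. Thus
$\nu_t(C_t\setminus A_t)\le\eta$ for these $t$, and by periodicity for
all $t$. Both $\mu_t(C_t\setminus A_t)$ and $\nu_t(C_t\setminus A_t)$
then lie in $[0,\Delta/4]$, so that $|\mu_t(C_t)-\nu_t(C_t)|\ge3\Delta/4$.
Pinsker's inequality gives $\bar H(t)\ge2(3\Delta/4)^2$, and
\eqref{residue} follows. Note that $\Delta>0$ is an open and dense
condition on probability densities in $L^1(\nu_0)$.

We need one more consequence of \eqref{cont}. Let $\Gamma$ be a smooth,
compact, connected hypersurface without boundary, whose trajectories
avoid the nodes for $0\le t\le2\pi m$. Let $D_t$ be the compact region
enclosed by $\Phi_t(\Gamma)$, with outer normal $\mathbf n$. Then
\[
\frac{d}{dt}\int_{D_t}|\psi|^2
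=\int_{D_t}\partial_t|\psi|^2
+\int_{\partial D_t}|\psi|^2v\cdot\mathbf n=0,
\]
even if $D_t$ contains nodes. If $D_0$ and $D_{2\pi m}$ overlap and have
disjoint boundaries, then one lies in the interior of the other. This is
impossible, since they have the same $\nu_0$-measure and $\psi(0,\cdot)$
does not vanish near $\Gamma$. We conclude that
\begin{equation}\label{inter}
D_0\cap D_{2\pi m}\ne\emptyset\quad\Longrightarrow\quad
\Gamma\cap P^m(\Gamma)\ne\emptyset .
\end{equation}

\section{Invariant Tori for Generic Wave Functions}\label{sec:generic}

We first construct one state with a trap that survives all small
perturbations of the wave function near the trap. We then attach a faint,
distant copy of this state to an arbitrary wave function.

Consider a finite superposition close to the ground state,
\begin{equation}\label{near}
\chi=g\,(1+\delta w),\qquad
w(t,x)=\sum_{N\ge1}e^{-iNt}w_N(x),\quad w_N\in\mathcal H_N .
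\end{equation}
On a fixed ball, $\chi$ has no node when $\delta$ is small, and its
velocity is
\[
v=\delta\,\nabla\Im w-\tfrac12\delta^2\,\nabla\Im(w^2)+O(\delta^3).
\]
Both $w$ and $w^2$ have mean zero in $t$. Moreover
$\nabla\Im w=\partial_tZ$, where
\[
Z=\sum_{N\ge1}\frac1N\Re\left(e^{-iNt}\nabla w_N\right).
\]
A trajectory thus has the form
$x+\delta\,(Z(t,x)-Z(0,x))+O(\delta^2)$. We substitute this into $v$ and
integrate over a period. The only term of order at most $\delta^2$ that
survives is $\delta^2\int_0^{2\pi}(D^2\Im w)Z\,dt$, where $D^2$ denotes
the Hessian matrix. Hence
\begin{equation}\label{drift}
P(x)=x+2\pi\delta^2\,Y_w(x)+O(\delta^3),\qquad
Y_w=\sum_{N\ge1}\frac1{2N}\Im\left(D^2w_N\,\nabla\bar w_N\right).
\end{equation}
The expansion may be differentiated in $x$, because $P$ is smooth in
$(x,\delta)$. We call $Y_w$ the drift of $w$. It is the analogue of the
Stokes drift of a fluid particle in a wave.

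If $\delta=(2\pi m)^{-1/2}$, then $P(x)=x+Y_w(x)/m+O(m^{-3/2})$ is a
consistent scheme with step $1/m$ for the equation $\dot x=Y_w(x)$. Its
derivatives are consistent schemes for the variational equations. By the
discrete Gronwall inequality, $P^m$ converges in $C^\infty$ to the
time-one map of $Y_w$ as $m\to\infty$, on any compact set where that map
is defined. The trajectories at intermediate times converge uniformly to
those of $Y_w$, after rescaling time.

The fields $Y_w$ are subject to a symmetry, which comes from the
evolution over half a period. Put
\[
\sigma=\diag\left((-1)^{\omega_j}\right),\qquad
(\sigma_*Y)(x)=\sigma Y(\sigma x).
\]
Some $\omega_j$ is odd, so $\sigma$ is not the identity. The main step of
the proof is the following approximation property, which we establish at
the end of this section.
\begin{itemize}
\item[(A)] \emph{Let $Y$ be a smooth, compactly supported vector field
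with $\dv(g^2Y)=0$. Then $Y+\sigma_*Y$ is a limit of drifts $Y_w$,
locally uniformly with all derivatives.}
\end{itemize}

We combine (A) with the KAM theorem for volume-preserving maps. It is due
to Cheng and Sun \cite{CS} in dimension three, and to Herman and Xia
\cite{Xia} in general. We use Herman's $C^\infty$ version, which is
presented in \cite{Yoc}. For $d=2$ it is Moser's twist theorem. An
embedding $F:\T^{d-1}\times[-1,1]\to\T^{d-1}\times\R$ is said to have the
\emph{intersection property} if every smoothly embedded torus that
separates the two boundary components meets its image.

\begin{theorem}\label{thm:kam}
Let $\alpha:[-1,1]\to\R^{d-1}$ be a smooth curve such that
$\det(\alpha',\alpha'',\dots,\alpha^{(d-1)})$ has no zero, and let
$L(\theta,y)=(\theta+\alpha(y),y)$. If a smooth embedding $F$ is
sufficiently close to $L$ in the $C^\infty$ topology, preserves
$d\theta\,dy$, and has the intersection property, then $F$ leaves
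invariant the graph of a smooth function $\T^{d-1}\to(-1,1)$.
\end{theorem}

We take $\alpha(y)=(y,y^2,\dots,y^{d-1})$, for which the determinant is a
non-zero constant. Fix a closed ball $B$ with $B\cap\sigma B=\emptyset$,
and a smaller concentric closed ball $B_0$. Embed $\T^{d-1}$ as a
hypersurface in the interior of $B_0$. In tubular coordinates
$(\theta,s)$ we have $g^2dx=J(\theta,s)\,d\theta\,ds$ with $J>0$. Setting
$y=c^{-1}\int_0^sJ\,ds$ with $c>0$ small, we obtain a collar
$\T^{d-1}\times[-3,3]$ in the interior of $B_0$ on which
$g^2dx=c\,d\theta\,dy$. Let $\beta$ be a smooth function, supported in
$(-3,3)$ and equal to $1$ on $[-2,2]$. Define
\[
Y=\beta(y)\,\alpha(y)\cdot\partial_\theta
\]
on the collar, and $Y=0$ elsewhere. Then $\dv(g^2Y)=0$, the flow of $Y$
preserves $B_0$, and its time-one map is $L$ for $|y|\le2$. Since
$\sigma_*Y$ vanishes on $B$, property (A) shows that drifts approximate
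$Y$ on $B$.

We now make three choices, in this order. We choose $w$ with $Y_w$ close
to $Y$ on $B$. We choose $m$ large, and define $\chi$ by \eqref{near}
with $\delta=(2\pi m)^{-1/2}$. Finally, we let $\psi\in\Sch$ be any
solution close to $\chi$ in $C^\infty(\R\times B)$. Then $\psi$ has no
node in $\R\times B$, and its trajectories starting in $B_0$ remain in
$B$ for $0\le t\le2\pi m$. Moreover, we can make $\psi(0,\cdot)/g$ as
close to $1$, and $F=P^m$ as close to the time-one map of $Y$, as we
please in $C^\infty(B_0)$. Here $P$ is the period map of $\psi$.

The map $F$ preserves $|\psi(0,\cdot)|^2dx$. This volume equals
$c\,d\theta\,d\tilde y$, where
\[
\tilde y=\int_0^y\left|\psi(0,\cdot)/g\right|^2(\theta,y')\,dy'
\]
is $C^\infty$ close to $y$. In the coordinates $(\theta,\tilde y)$, the
restriction of $F$ to $|\tilde y|\le1$ is therefore a volume-preserving
embedding close to $L$. A separating torus in this region encloses the
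bounded component of the complement of the collar, and $F$ is close to
the identity on that component. The regions enclosed by the torus and by
its image thus overlap, and \eqref{inter} gives the intersection
property.

Theorem~\ref{thm:kam} yields a torus $\Gamma$ with $F(\Gamma)=\Gamma$.
Since $F$ is an embedding of $B_0$, the compact region $D$ enclosed by
$\Gamma$ satisfies $F(D)=D$. Hence
$A=D\cup P(D)\cup\dots\cup P^{m-1}(D)$ is a trap. We have found a state
$\chi$, an integer $k$ and a number $\eta>0$ such that, for
$\psi\in\Sch$,
\begin{equation}\label{robust}
\|\psi-\chi\|_{C^k(\R\times B)}<\eta\quad\Longrightarrow\quad
\psi\text{ has a trap with }A_t\subset B\text{ for all }t .
\end{equation}

To move this trap, we use the displacement operators of the oscillator.
Let $q(t)$ be a classical orbit, that is, a solution of
$\ddot q=-\Omega^2q$, and put
\begin{equation}\label{weyl}
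(W_q\psi)(t,x)=e^{i\dot q(t)\cdot(x-q(t)/2)}\,\psi(t,x-q(t)).
\end{equation}
Substitution shows that $W_q$ maps solutions of \eqref{schr} to
solutions. It is continuous on $\Sch$, with inverse $W_{-q}$. The
velocity of $W_q\psi$ is $\dot q+v(t,x-q)$, so its trajectories are those
of $\psi$ translated by $q(t)$. As $q$ is $2\pi$-periodic, traps are
carried to traps. This leads to our main result.

\begin{theorem}\label{thm:generic}
Let $d\ge2$ and let the frequencies be commensurate. For each $R>0$ there
is an open and dense set $\mathcal O_R\subset\Sch$ such that every
$\psi\in\mathcal O_R$ has a trap with $A_t\subset\{|x|>R\}$ for all $t$.
For these $\psi$ the Bohmian dynamics is not ergodic, and an open and
dense set of ensembles fails to relax. For $\psi$ in the residual set
$\bigcap_{R=1}^\infty\mathcal O_R$, no compactly supported ensemble
relaxes.
\end{theorem}

Let $\mathcal O_R$ be the set of all $\psi\in\Sch$ such that
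\[
\|\e^{-1}W_{-q}\psi-\chi\|_{C^k(\R\times B)}<\eta
\]
for some $\e>0$ and some classical orbit $q$ with
$q(t)+B\subset\{|x|>R\}$ for all $t$. This is a union of open sets, and
by \eqref{robust} its elements have the required traps. The statements on
relaxation follow from \eqref{residue}. For the last one, we take a trap
disjoint from the support of $\mu_0$, so that $\mu_0(A)=0<\nu_0(A)$.

To prove density, we fix a classical orbit that never passes through the
origin. Since $d\ge2$, we can take
\[
q(t)=(\cos\omega_1t,\ \cos(\omega_2t+t_0),\ 0,\dots,0),
\]
with $t_0$ chosen so that the second coordinate is non-zero at the zeros
of the first. Given $\psi\in\Sch$, set
$r_\lambda=\|W_{-\lambda q}\psi\|_{C^k(\R\times B)}$. By \eqref{weyl},
this norm involves powers of $\lambda$ multiplied by derivatives of
$\psi$ at points whose distance from the origin is of order $\lambda$.
Thus $r_\lambda$ decays faster than every power of $\lambda$ as
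$\lambda\to\infty$, and so does
$\e_\lambda=\sqrt{r_\lambda}+e^{-\lambda}$. Each Schwartz seminorm of
$W_{\lambda q}\chi$ grows at most polynomially in $\lambda$. Therefore
\[
\psi_\lambda=\psi+\e_\lambda W_{\lambda q}\chi\longrightarrow\psi
\quad\text{in }\Sch .
\]
On the other hand,
\[
\|\e_\lambda^{-1}W_{-\lambda q}\psi_\lambda-\chi\|_{C^k(\R\times B)}
=r_\lambda/\e_\lambda\le\sqrt{r_\lambda},
\]
so $\psi_\lambda\in\mathcal O_R$ for large $\lambda$.

We still owe the proof of (A). All limits below are taken in
$C^\infty(\R^d,\R^d)$, with locally uniform convergence of all
derivatives. Although $Y_w$ is quadratic in $w$, different energy levels
contribute additively to \eqref{drift}, and we use this to obtain a
linear space. Let $\mathcal Y_M$ be the closure of the set of drifts of
finite sums $w$ with $w_N=0$ for $N<M$, and let
$\mathcal Y=\bigcap_{M\ge1}\mathcal Y_M$. Multiplying $w$ by a real
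number multiplies $Y_w$ by its square, and replacing each $w_N$ by
$\bar w_N$ changes the sign of $Y_w$. So $\mathcal Y$ is invariant under
real scalars. Given two elements of $\mathcal Y$ and any $M$, we can
approximate the first with levels $M\le N\le M'$, for some $M'$, and then
the second with levels $N>M'$. So $\mathcal Y$ is closed under addition.
It follows that
\[
\mathcal G=\{G:\ g^{-2}(G+\sigma_*G)\in\mathcal Y\}
\]
is a closed linear space. Since $g\circ\sigma=g$, it suffices to show
that $\mathcal G$ contains every compactly supported divergence-free
field.

We produce elements of $\mathcal G$ from coherent states. For a classical
orbit $q$, formula \eqref{weyl} gives
\[
u:=\frac{W_qg}{g}=e^{a\cdot(x-q/2)},\qquad a=\Omega q+i\dot q .
\]
The number $|a|^2=|\Omega q|^2+|\dot q|^2$ does not depend on $t$. We
have $D^2u\,\nabla\bar u=|a|^2|u|^2a$, and hence
\[
\Im\left(D^2u\,\nabla\bar u\right)
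=|a|^2\,\frac{g^2(x-q(t))}{g^2(x)}\,\dot q(t).
\]
The Fourier series $u=\sum_{N\ge0}e^{-iNt}u_N$, in which
$u_N\in\mathcal H_N$, converges locally uniformly with all derivatives.
Integrating the last identity over a period, we find
\begin{equation}\label{loop}
\frac{2\pi}{|a|^2}\sum_{N\ge0}\Im\left(D^2u_N\,\nabla\bar u_N\right)
=\frac1{g^2(x)}\int_{-\pi/2}^{3\pi/2}g^2(x-q(t))\,\dot q(t)\,dt .
\end{equation}
For $M\ge1$, the terms on the left with $M\le N\le M'$ form the drift
with $w_N=(4\pi N)^{1/2}|a|^{-1}u_N$. The sum of the terms with $N\ge M$
therefore belongs to $\mathcal Y_M$. The remaining terms tend to zero as
$|a|\to\infty$. Indeed, $\|gu_N\|_{L^2}\le\|g\|_{L^2}$, so each $u_N$
stays bounded in the finite-dimensional space $\mathcal H_N$.
Consequently, any limit of the right-hand side of \eqref{loop} along
orbits with $|a|\to\infty$ belongs to $\mathcal Y$.

Let $b\in\R^d$, let $e$ be a unit vector with no zero coordinate, and
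take
\[
q_j(t)=b_j\cos\omega_jt+\lambda e_j\frac{\sin\omega_jt}{\omega_j},
\qquad\lambda\to\infty .
\]
Then $|a|\ge\lambda$. The $\omega_j$ have no common factor, so the
functions $\sin\omega_jt$ vanish simultaneously only for $t\in\pi\Z$.
Hence there is $\kappa>0$, independent of $\lambda$, with
$|q(t)|\ge\kappa\lambda|t|-|b|$ for $|t|\le\pi/2$. After the substitution
$t=s/\lambda$, dominated convergence gives
\[
\int_{-\pi/2}^{\pi/2}g^2(x-q(t))\,\dot q(t)\,dt\longrightarrow
G_{b,e}(x):=e\int_\R g^2(x-b-se)\,ds ,
\]
and likewise for all derivatives in $x$. Since $q(t+\pi)=\sigma q(t)$,
the integral over $[\pi/2,3\pi/2]$ converges to $\sigma_*G_{b,e}$. Thus
$G_{b,e}\in\mathcal G$. By continuity, this holds for all unit vectors
$e$.

Now let $\xi\perp e$ and $\phi\in\R$. Integrating over $b\in e^\perp$, we
see that $\mathcal G$ contains
\begin{align*}
\int_{e^\perp}G_{b,e}(x)\cos(\xi\cdot b+\phi)\,db
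&=e\int_{\R^d}g^2(x-x')\cos(\xi\cdot x'+\phi)\,dx'\\
&=e\cos(\xi\cdot x+\phi)\int_{\R^d}g^2(x')\cos(\xi\cdot x')\,dx' .
\end{align*}
The last integral is the Fourier transform of a Gaussian and is positive.
So $\mathcal G$ contains all the transverse waves
$e\cos(\xi\cdot x+\phi)$. If $G$ is smooth, compactly supported and
divergence-free, then $\hat G$ is rapidly decreasing and
$\xi\cdot\hat G(\xi)=0$. The inversion formula
\[
G(x)=(2\pi)^{-d}\int\left(\Re\hat G(\xi)\cos\xi\cdot x
-\Im\hat G(\xi)\sin\xi\cdot x\right)d\xi
\]
expresses $G$ as a convergent integral of transverse waves. Hence
$G\in\mathcal G$. This proves (A), and with it
Theorem~\ref{thm:generic}.

The theorem also holds within the symmetric or antisymmetric states of
identical particles in an isotropic trap of dimension at least two. In
the proof of density, let particle number $j$ follow the orbit
$j(\cos t,\sin t,0,\dots,0)$, and replace $W_{\lambda q}\chi$ by the sum
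of its permuted copies, with the appropriate signs. The other copies are
centered at a distance of order $\lambda$ from $\lambda q(t)$. Their
contribution on $\R\times B$ after applying $W_{-\lambda q}$ therefore
decays faster than every power of $\lambda$. The union of the permuted
traps is then a trap invariant under permutations.

\section{Finite Superpositions in the Plane}\label{sec:plane}

Theorem~\ref{thm:generic} perturbs a state by modes of high energy,
whereas simulations use a fixed energy cutoff. We now impose such a
cutoff. Let $d=2$ and $\omega_1=\omega_2=1$, write
$z=x_1+ix_2=re^{i\theta}$, and consider
\begin{equation}\label{finite}
\psi=e^{-r^2/2}\,\Pi,\qquad\Pi=\sum_{k=0}^Ne^{-ikt}w_k,\qquad
w_k\in\mathcal H_k,\quad N\ge1 .
\end{equation}
The monomials $z^a\bar z^b$ that occur in $w_k$ have $k-a-b$ even and
non-negative. The part of $w_N$ of degree $N$ can be written as
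\[
z^NQ(\bar z/z)=r^Nh(\theta),\qquad
h(\theta)=e^{iN\theta}Q(e^{-2i\theta}),
\]
and $w_N\mapsto Q$ is an isomorphism from $\mathcal H_N$ onto the
polynomials of degree at most $N$. We assume that $Q$ has no zero on the
unit circle. This excludes a closed set of Lebesgue measure zero.

Let $S(\theta)$ be a continuous argument of $h$, and let $n$ be the
winding number of $h$. Underwood \cite{Und} calls $2\pi n$ the total
vorticity. As he observed, the argument principle determines it: $n$
equals $N$ minus twice the number of zeros of $Q$ in the unit disk. In
the extremal case $n=N$ we have $Q(s)=Q(0)\prod_{j=1}^N(1-c_js)$ with
$|c_j|<1$, and so
\begin{equation}\label{poisson}
S'(\theta)=\sum_{j=1}^N\frac{1-|c_j|^2}{|1-c_je^{-2i\theta}|^2}>0 .
\end{equation}
Applying this to $\bar h$, we get $S'<0$ when $n=-N$.

Besides \eqref{guide}, we consider a particle of spin $1/2$ polarized
along the normal to the plane. The Pauli current, which is the
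non-relativistic limit of the Dirac current \cite{Hol}, adds the term
$\frac12(\partial_2,-\partial_1)\log|\psi|^2$ to the velocity. Relaxation
with additional terms of this kind was studied numerically in
\cite{ColS}. In complex notation, the guidance equation becomes
\begin{equation}\label{spin}
\dot z=-2i\,\frac{\partial_{\bar z}\psi}{\psi}
=iz-2i\,\frac{\partial_{\bar z}\Pi}{\Pi}.
\end{equation}
The added current is smooth, rapidly decreasing, divergence-free and
tangent to the level sets of $|\psi|^2$. So \eqref{cont}, the existence
theorem of \cite{TT}, and the rest of Section~\ref{sec:setting} remain
valid. The opposite polarization is obtained by a reflection.

We shall average the equations far from the origin and apply Moser's
theorem with a small twist \cite[\S\S32--34]{SM}. Legoll, Luskin and
Moeckel \cite{LLM} used this method to prove the non-ergodicity of a
thermostatted oscillator.

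\begin{theorem}\label{thm:moser}
Given a complex neighborhood $\mathcal D$ of $(\R/2\pi\Z)\times[1,2]$,
there is $\delta_0>0$ with the following property. Let $0<\gamma\le1$,
and let $f_1,f_2$ be holomorphic on $\mathcal D$, real for real
arguments, with $|f_1|+|f_2|<\delta_0\gamma$ on $\mathcal D$. If every
smooth simple closed curve around the annulus meets its image under
\[
(\phi,y)\mapsto(\phi+\gamma y+f_1(\phi,y),\ y+f_2(\phi,y)),
\]
then this map has an invariant curve which is a graph over $\phi$.
\end{theorem}

Our aim is to write the period map, on an annulus of radius comparable to
$1/\e$, in the form
\begin{equation}\label{twist}
\phi_1=\phi+c\,\e^l y+O(\e^{l+1}),\qquad y_1=y+O(\e^{l+1}),
\qquad c\ne0 .
\end{equation}
Since $h$ has no zero, we have
$\Pi=e^{-iNt}r^Nh(\theta)(1+O(1/r))$, where the last factor is a
polynomial in $1/r$ with coefficients analytic in $(t,\theta)$. In
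particular there are no nodes for large $r$, and
\[
r\partial_r\log\Pi=N+O(1/r),\qquad
\partial_\theta\log\Pi=h'/h+O(1/r).
\]

First take the spinless equation \eqref{guide}, and assume that $S'$ has
no zero. With $y=(\e r)^{-2}\in[1,2]$, the equation reads
\[
\dot\theta=\e^2yS'(\theta)+O(\e^3),\qquad\dot y=O(\e^3).
\]
Define $\phi=\kappa\int_0^\theta d\theta'/S'(\theta')$, where
$\kappa\ne0$ is such that $\phi$ increases by $2\pi$ in one turn. Then
$\dot\phi=\kappa\e^2y+O(\e^3)$, which gives \eqref{twist} with $l=2$ and
$c=2\pi\kappa$.

Next take \eqref{spin}. In polar coordinates,
$\dot z/z=i-ir^{-2}(r\partial_r+i\partial_\theta)\log\Pi$. With the same
variable $y$, we obtain
\[
\dot\theta=1+\e^2y\,(S'(\theta)-N)+O(\e^3),\qquad
\dot y=-2\e^2y^2\,\Re\frac{h'(\theta)}{h(\theta)}+O(\e^3).
\]
During one period, $\theta$ makes a full turn at unit speed and $y$ is
constant, up to errors $O(\e^2)$. The mean of $S'$ is $n$, and the mean
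of $\Re(h'/h)=(\log|h|)'$ is zero. If $n\ne N$, this gives \eqref{twist}
with $\phi=\theta$, $l=2$ and $c=2\pi(n-N)$.

The case $n=N$ of \eqref{spin} occurs on an open set of states and
requires averaging to second order. Here $Q$ has no zero in the closed
unit disk. Put $\zeta=\e e^{-it}z$ and $\tau=e^{-2it}$. Then
\[
\dot\zeta=\e^2V,\qquad
V=-2i\,\frac{\partial_{\bar\zeta}\tilde\Pi}{\tilde\Pi},\qquad
\tilde\Pi=\e^N\,\Pi(t,e^{it}\zeta/\e).
\]
A term $e^{-ikt}z^a\bar z^b$ of $\Pi$ becomes the term
$\e^{N-a-b}\zeta^a(\tau\bar\zeta)^b\tau^{(k-a-b)/2}$ of $\tilde\Pi$. Thus
$\tilde\Pi$ is a polynomial in $\e$, $\zeta$, $\tau\bar\zeta$ and $\tau$,
equal to $\zeta^NQ(\tau\bar\zeta/\zeta)$ at $\e=0$. For $\zeta$ in a
compact annulus and $\e$ small, it has no zero with $|\tau|\le1$.
Therefore $V$ is holomorphic in $\tau$ on the closed unit disk, and it
vanishes at $\tau=0$. It follows that the time average of $V$ is exactly
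zero for all small $\e$.

Write $Q'(s)/Q(s)=\sum_{j\ge1}\beta_js^{j-1}$. At $\e=0$ we have
\[
V=\sum_{j\ge1}\tau^jV_j=\partial_tZ,\qquad
V_j=-2i\beta_j\frac{\bar\zeta^{\,j-1}}{\zeta^j},\qquad
Z=-\sum_{j\ge1}\frac{\tau^jV_j}{2ij}.
\]
As in the derivation of \eqref{drift}, the displacement over one period
is
\[
\zeta_1-\zeta=\e^4\int_0^{2\pi}
\left(Z\,\partial_\zeta V+\bar Z\,\partial_{\bar\zeta}V\right)dt
+O(\e^5),
\]
with the integrand evaluated at $\e=0$. The first product contains only
positive powers of $\tau$ and integrates to zero. For the second we use
$\bar V_j\,\partial_{\bar\zeta}V_j=4(j-1)|\beta_j|^2\zeta/|\zeta|^4$, and
we find
\[
\zeta_1=\zeta+ic\,\e^4\frac{\zeta}{|\zeta|^4}+O(\e^5),\qquad
c=-4\pi\sum_{j\ge2}\left(1-\frac1j\right)|\beta_j|^2 .
\]
The constant $c$ vanishes only if $Q'/Q$ is constant, which for a
polynomial means that $Q$ is constant. In all other cases we obtain
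\eqref{twist} with $\phi=\arg\zeta$, $y=|\zeta|^{-4}$ and $l=4$. These
three computations give the following result.

\begin{theorem}\label{thm:plane}
Let $\psi$ be a superposition \eqref{finite} for which $Q$ has no zero on
the unit circle. Assume one of the following.
\begin{itemize}
\item[(a)] The particle is guided by \eqref{guide}, and $S'$ has no zero.
This holds whenever $n=\pm N$.
\item[(b)] The particle is guided by \eqref{spin}, and $Q$ is not
constant.
\end{itemize}
Then $P$ has invariant curves that surround the origin at arbitrarily
large distances. Every trajectory is bounded on its interval of
existence, and the dynamics is not ergodic. No compactly supported
ensemble relaxes, and neither does the ensemble with density
$\pi^{-1}e^{-r^2}$. For every $N\ge1$, the hypotheses hold on a non-empty
open set of states in case \textup{(a)}, and on an open set of full
Lebesgue measure in case \textup{(b)}.
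\end{theorem}

In each of the three computations, the rescaled equation is real-analytic
in all variables, including $\e$ near $0$. The period map therefore
extends holomorphically to a fixed complex neighborhood $\mathcal D$, on
which the error terms of \eqref{twist} are uniform. After replacing
$\phi$ by $-\phi$ if necessary, we can take $\gamma=|c|\e^l$ in
Theorem~\ref{thm:moser}. The errors are $O(\e\gamma)$, so they are less
than $\delta_0\gamma$ for small $\e$. A curve around the annulus and its
image both enclose the origin, and \eqref{inter} shows that they meet.
Hence there is an invariant curve for every small $\e$.

By uniqueness of solutions, a trajectory that starts inside such a curve
$\Gamma$ remains inside the periodically moving curve $\Phi_t(\Gamma)$,
and so it is bounded. For large $r$ there are no nodes and
$\dot r=O(1/r)$. Thus $P$ is an embedding of the exterior of a large
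disk, and the closed annulus between two disjoint distant invariant
curves is a trap $A$. If $\mu_0$ has compact support, then $\mu_0(A)=0$
when $A$ is far enough away. The ensemble with density
$\pi^{-1}e^{-r^2}$, which is the one used in \cite{ACV}, has
$d\mu_0/d\nu_0$ proportional to $|\Pi(0,\cdot)|^{-2}$. This tends to zero
at infinity, so again $\mu_0(A)<\nu_0(A)$ for distant $A$. In both cases
\eqref{residue} rules out relaxation. Finally, \eqref{poisson} shows that
$S'$ has no zero if $n=\pm N$, which is an open condition, and the
constant polynomials form a closed null set because $N\ge1$. This proves
Theorem~\ref{thm:plane}.

\end{document}
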